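\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Nice Gluing and Rees Algebras of Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H10, 14H20; Secondary 13A30}
\keywords{Hilbert function, tangent cone, monomial curve, nice
gluing, extended Rees algebra}


\begin{abstract}
In this article, we give a short proof of the theorems of Arslan,
Mete and \c{S}ahin on the tangent cone and the Hilbert function of a
nice gluing of two monomial curves. As a module over the extended
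Rees algebra of the first curve, the extended Rees algebra of the
glued curve has as many generators as its rank, so it is free. Both
theorems follow at once.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we use a rank count to compare the Hilbert function
of a glued monomial curve with that of one of its two pieces. Gluing
of numerical semigroups was developed by Delorme \cite{delorme} and
Rosales \cite{ros} in the study of complete intersections. Extending
results in \cite{arslan} and \cite{am}, Arslan, Mete and \c{S}ahin
\cite{ams} introduced nice gluings and proved two theorems about a
nice gluing $C$ of curves $C_1$ and $C_2$, where $C_2$ has a
Cohen-Macaulay tangent cone. First, $C$ inherits a Cohen-Macaulay
tangent cone from $C_1$ \cite[Theorem 2.6]{ams}. Second, and this is
their main result, $C$ inherits a non-decreasing Hilbert function
from $C_1$, whatever the tangent cone of $C_1$ may be
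\cite[Theorem 3.1]{ams}.

Their proofs start from Rosales' equations for $C$. They use standard
bases for a local ordering, a criterion for Cohen-Macaulayness in
terms of leading monomials, and Macaulay's theorem. The closest later
work, and the simplest earlier treatment known to us, is that of
Jafari and Zarzuela \cite{jz}, who prove both theorems for the wider
class of specific gluings. Their method is to put each element of the
glued semigroup in a normal form with respect to an Ap\'ery set, and
to find its order by an extremal choice among its longest
factorizations \cite[Proposition 3.12]{jz}. For $C_2=C(1)$, Herzog
and Stamate obtain the equations of the tangent cone by showing that
the initial form of the gluing relation is regular
\cite[Theorem 2.3(a)]{hs}. Each of these arguments has to control the
relations among the generators of the glued semigroup, either as
equations or as competing factorizations. This suggests the following
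question:

\begin{quotation}
\textit{Question}. Can the two theorems be proved without determining
the equations of the glued curve or comparing factorizations in its
semigroup?
\end{quotation}

We show that they can. Unlike a tangent cone, the extended Rees
algebra of a monomial curve is always a domain, and over a domain,
$q$ generators of a module of rank $q$ satisfy no relations. So it is
enough to count generators. The whole argument is Lemma \ref{free}.
It uses one monomial identity, which restates the definition of a
nice gluing, and the value of the multiplicity of $C_2$.

The theorems are not new, and neither are the tools. Passing to the
associated graded ring through the extended Rees algebra is classical
\cite[Section 6.5]{eisenbud}. Testing the flatness of one numerical
semigroup ring over another by counting monomial generators appears
in the work of Huang, Kim and Jafari \cite{hk,hj}; for flatness and
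base change of affine semigroup rings, see \cite{chl}. Our
contribution is to make this count in the Rees algebras, where it
also determines the powers of the maximal ideal.

We now fix the notation. Let $K$ be any field, and let
$n_1<\dots<n_k$ be the minimal generators of a numerical semigroup,
so that $\gcd(n_1,\dots,n_k)=1$. The \textit{monomial curve}
$C(n_1,\dots,n_k)$ has local ring $K[[t^{n_1},\dots,t^{n_k}]]$, with
maximal ideal $\mathfrak m$. By its \textit{tangent cone} we mean the
one-dimensional graded ring $\bigoplus_{i\geq0}\mathfrak
m^i/\mathfrak m^{i+1}$. Its \textit{Hilbert function} is
$H(i)=\dim_K\mathfrak m^i/\mathfrak m^{i+1}$, and we put $H(i)=0$ for
$i<0$.

\section{Technique of Rees Algebras and Glued Monomial Curves}

We begin this section with the definitions from \cite{ros} and
\cite{ams}.

\begin{definition}\label{gluing}
Let $S_1$ and $S_2$ be numerical semigroups with minimal generators
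$m_1<\dots<m_l$ and $n_1<\dots<n_k$. Take coprime positive integers
$p\in S_1\setminus\{m_1,\dots,m_l\}$ and $q\in
S_2\setminus\{n_1,\dots,n_k\}$ such that $qm_i\neq pn_j$ for all
$i,j$. Then the numerical semigroup
\[
S=\langle qm_1,\dots,qm_l,pn_1,\dots,pn_k\rangle
\]
is a \textit{gluing} of $S_1$ and $S_2$. The gluing is \textit{nice}
if there are non-negative integers $a,b_1,\dots,b_l$ with
\[
q=an_1,\qquad p=b_1m_1+\dots+b_lm_l,\qquad a\leq b_1+\dots+b_l.
\]
\end{definition}

We write $C_1,C_2,C$ for the curves of $S_1,S_2,S$, and we call $C$ a
(nice) gluing of $C_1$ and $C_2$. The tangent cones of these curves
are $G_1,G_2,G$, and their Hilbert functions are $H_1,H_2,H$.

The first theorem is \cite[Theorem 2.6]{ams} together with its
converse, which is due to Jafari and Zarzuela
\cite[Theorem 3.16]{jz}.

\begin{theorem}\label{main1}
Let $C$ be a nice gluing of $C_1$ and $C_2$, and let $G_2$ be
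Cohen-Macaulay. Then $G$ is Cohen-Macaulay if and only if $G_1$ is.
\end{theorem}

We use the standard fact that a one-dimensional standard graded
$K$-algebra is Cohen-Macaulay if and only if one, equivalently every,
homogeneous parameter is a non-zero-divisor. For monomial curves this
has the following well-known consequence (compare
\cite[Theorem 7]{garcia}), whose proof we include for completeness.

\begin{lemma}\label{length}
Let $C_2=C(n_1,\dots,n_k)$ be any monomial curve. The initial form
$y_1$ of $t^{n_1}$ is a parameter of $G_2$. If $G_2$ is
Cohen-Macaulay, then $\dim_K G_2/y_1^aG_2=an_1$ for every $a\geq1$.
\end{lemma}

\begin{proof}
For $j>1$, the initial form of $t^{n_j}$ is nilpotent, since
$(t^{n_j})^{n_1}\in\mathfrak m^{n_j}$ and $n_j>n_1$. So $y_1$ is a
parameter. For large $i$, Nakayama's lemma then gives $\mathfrak
m^{i+1}=t^{n_1}\mathfrak m^i$. Hence $\mathfrak m^i/\mathfrak
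m^{i+1}$ has a basis with one power of $t$ for each residue class
modulo $n_1$, and $H_2(i)=n_1$. If $y_1$ is a non-zero-divisor, the
required dimension is the telescoping sum
$\sum_i\bigl(H_2(i)-H_2(i-a)\bigr)=an_1$.
\end{proof}

Next, we recall the extended Rees algebra. Let
$D=K[t^{s_1},\dots,t^{s_e}]$ with all $s_j>0$, let $\mathfrak
n=(t^{s_1},\dots,t^{s_e})D$, and put $\mathfrak n^i=D$ for $i\leq0$.
For a new variable $u$, we have
\[
K[u,\,t^{s_1}/u,\dots,t^{s_e}/u]=\bigoplus_{i\in\mathbb Z}\mathfrak n^iu^{-i}.
\]
We grade this ring by $\deg t=0$ and $\deg u=-1$. Its quotient by $u$
is $\bigoplus_{i\geq0}\mathfrak n^i/\mathfrak n^{i+1}$. This quotient
does not change if $D$ is completed, or if $t$ is replaced by a
positive power of $t$. Thus, if we set $x_i=t^{qm_i}/u$,
$y_j=t^{pn_j}/u$ and
\begin{gather*}
A_1=K[u,x_1,\dots,x_l],\qquad A_2=K[u,y_1,\dots,y_k],\\
A=K[u,x_1,\dots,x_l,y_1,\dots,y_k],
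\end{gather*}
we get three subrings of the field $K(t,u)$ with
\[
A_1/uA_1=G_1,\qquad A_2/uA_2=G_2,\qquad A/uA=G.
\]
Each of the three has the monomials $t^su^i$ that it contains as a
$K$-basis.

\begin{lemma}\label{free}
Let $C$ be a nice gluing of $C_1$ and $C_2$, and let $G_2$ be
Cohen-Macaulay. Then $A$ is a free $A_1$-module with a basis $W$
consisting of $q$ monomials. Consequently, as graded $G_1$-modules,
\begin{equation}\label{sum}
G\cong\bigoplus_{w\in W}G_1(-\deg w).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Generators.} Put $v=y_1^a=t^{pq}/u^a$. Since the gluing is
nice,
\[
v=u^{b_1+\dots+b_l-a}\,x_1^{b_1}\cdots x_l^{b_l}\in A_1.
\]
Let $W$ be the set of monomials of $A_2$ that are divisible in $A_2$
by neither $u$ nor $v$. It gives a $K$-basis of
$A_2/(u,v)A_2=G_2/y_1^aG_2$, so $|W|=an_1=q$ by Lemma \ref{length}.
Dividing a monomial of $A_2$ by $u$ or $v$ for as long as possible,
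we reach an element of $W$. (The process stops, because the weight
$2s+i$ of $t^su^i$ is positive on $u$ and on every $y_j$.) Hence $W$
generates $A_2$ as a module over $K[u,v]\subseteq A_1$, and therefore
it generates $A=A_1A_2$ as a module over $A_1$.

\textit{Rank.} The ring $A_1$ lies in the field $F=K(t^q,u)$, so the
$F$-span of $W$ contains $A$, and in particular all $t^s$ with $s\in
S$. The numerical semigroup $S$ contains $q$ consecutive integers,
and $q$ consecutive powers of $t$ are linearly independent over $F$.
As $|W|=q$, the set $W$ is linearly independent over $F$.

Thus $A=\bigoplus_{w\in W}A_1w$, and reduction modulo $u$ gives
\eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $x$ be a homogeneous parameter of $G_1$. By \eqref{sum}, $G/xG$
is finite-dimensional, so $x$ is also a parameter of $G$. Again by
\eqref{sum}, $x$ is a non-zero-divisor on $G$ if and only if it is a
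non-zero-divisor on $G_1$.
\end{proof}

\section{Gluing a Monomial Curve with an Arbitrary Tangent Cone}

Lemma \ref{free} assumes nothing about $G_1$. In this section we read
off from it the main theorem of Arslan, Mete and \c{S}ahin
\cite[Theorem 3.1]{ams}.

\begin{theorem}\label{main2}
Let $C=C(qm_1,\dots,qm_l,pn_1,\dots,pn_k)$ be a nice gluing of
$C_1=C(m_1,\dots,m_l)$ and $C_2=C(n_1,\dots,n_k)$. Suppose that the
Hilbert function of $K[[t^{m_1},\dots,t^{m_l}]]$ is non-decreasing
and that the tangent cone of $C_2$ is Cohen-Macaulay. Then
$K[[t^{qm_1},\dots,t^{qm_l},t^{pn_1},\dots,t^{pn_k}]]$ has a
non-decreasing Hilbert function.
\end{theorem}

\begin{proof}
By \eqref{sum}, we have $H(i)=\sum_{w\in W}H_1(i-\deg w)$ for all
$i\in\mathbb Z$. Each summand is a non-decreasing function of $i$.
\end{proof}

This completes the proof of both theorems. We illustrate it with the
curve $C(6,7,15)$, which is also used in \cite{ams}.

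\begin{example}
Let $C_1=C(6,7,15)$ and $C_2=C(2,3)$. The choice $p=6+7$ and
$q=2\cdot2$ gives the nice gluing $C=C(24,28,60,26,39)$. Here
$G_2=K[y_1,y_2]/(y_2^2)$ and $v=y_1^2=x_1x_2$, so
$W=\{1,y_1,y_2,y_1y_2\}$ and
\[
H(i)=H_1(i)+2H_1(i-1)+H_1(i-2).
\]
The values of $H_1$ are $1,3,4,5,5,6,6,\dots$, so those of $H$ are
\[
1,\ 5,\ 11,\ 16,\ 19,\ 21,\ 23,\ 24,\ 24,\ \dots.
\]
Since $x_1x_3=ux_2^3$, the parameter $x_1$ is a zero-divisor in
$G_1$. Thus neither $G_1$ nor $G$ is Cohen-Macaulay.
\end{example}

The same count covers the more general setting of \cite{jz}. For an
element $s$ of a numerical semigroup $T$, let $\ord_T(s)$ be the
largest number of minimal generators, counted with repetition, whose
sum is $s$. A gluing is \textit{specific} if
\begin{equation}\label{specific}
\ord_{S_2}(s+q)\leq\ord_{S_2}(s)+\ord_{S_1}(p)\qquad\text{for all }s\in S_2;
\end{equation}
see \cite[Definition 3.5 and Remark 2.5]{jz}.

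\begin{corollary}[Jafari and Zarzuela]\label{cor}
Let $C$ be a specific gluing of $C_1$ and $C_2$. Then $G$ is
Cohen-Macaulay if and only if $G_1$ is, and $H$ is non-decreasing if
$H_1$ is.
\end{corollary}

\begin{proof}
Put $v=t^{pq}/u^{\ord_{S_1}(p)}\in A_1$. The monomials
$w_s=t^{ps}/u^{\ord_{S_2}(s)}$ with $s\in S_2$ generate $A_2$ over
$K[u]$, and so they generate $A$ over $A_1$. Condition
\eqref{specific} says that $w_{s+q}\in K[u]\,v\,w_s$. Hence $A$ is
generated by the $q$ monomials $w_s$ for which $s$ is the least
element of $S_2$ in its class modulo $q$. The rank step in the proof
of Lemma \ref{free} now gives \eqref{sum}, which is all that the
proofs of Theorems \ref{main1} and \ref{main2} use.
\end{proof}

\begin{remark}
Comparing monomials on the two sides of $A=\bigoplus A_1w_s$ gives
\[
\ord_S(qr+ps)=\ord_{S_1}(r)+\ord_{S_2}(s)
\]
whenever $r\in S_1$ and $s$ is the least element of $S_2$ in its
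class modulo $q$. This is the formula of
\cite[Proposition 3.12]{jz}, and the freeness of $A$ is its
module-theoretic form. There the formula is the main tool, while here
it is a by-product of the rank count.
\end{remark}

\end{document}
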